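\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cv{\mathcal{V}}
\newcommand\ce{\mathcal{E}}
\newcommand\ch{\mathcal{H}}
\newcommand\tch{\widetilde{\mathcal{H}}}
\newcommand\tca{\widetilde{\mathcal{A}}}
\newcommand\ve{\varepsilon}
\newcommand\td{\tilde\delta}
\newcommand\tp{\tilde\partial}
\newcommand\tD{\tilde D}

\title{A single count for Morse theory with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloom encoded the relations among moduli spaces in Morse and Floer theory with boundary by two identities in the path algebra of a bigraph: $\td^2=0$ and the structure equation $\td\tD=\tD\circ\tD$. We deduce both, in their original generality, from one elementary count: a legal path of weight $3$ can be glued in exactly two ways. The structure equation is this count applied to a path whose root has been capped.
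\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article gives a short common proof of the two main theorems of Bloom's paper \cite{bloom}. Those theorems say how counts of trajectories on a space with boundary fit together into differentials, chain maps and higher products. All definitions and proofs are in Sections \ref{sec:higraphs} through \ref{sec:bigraphs}, and no result of \cite{bloom} is assumed. The Appendix runs the argument in the smallest example. We begin by describing the count, the reason that it proves two theorems, and its relation to earlier work.

\subsection{Counting gluings}

An edge of a bigraph has any number of incoming and outgoing ends, and paths are trees assembled from edges. Each end is interior ($o$), unstable ($u$) or stable ($s$), and each edge is either interior or boundary. The paths span an algebra over $\mathbb{F}=\mathbb{Z}/2$, graded by weight. An operator $\td$ expands one edge of a path into a subpath, and the reverse operation is called gluing. Bloom's first theorem is that $\td^2=0$ for every bigraph (Theorem \ref{thm:square} below). His second is that the sum $\tD$ of the good paths of weight $1$ satisfies
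$$\td\tD=\tD\circ\tD$$
for tree-like bigraphs, and more generally for balanced ones (Theorem \ref{thm:structure}).

A path is legal if its free ends could be those of an interior edge. Call its boundary edges and its breaks of type $o$ its \emph{sites}. A legal path of weight $3$ has two sites, and ordinarily it can be glued once at each. The exception occurs when the sites are adjacent boundary edges. Exactly one of them is then blocked by the other, but the two can be glued to each other instead. Either way there are two gluings (Proposition \ref{prop:two}), and this gives $\td^2=0$.

Now take a good path $\rho$ of weight $2$ and close off its root, which in the tree-like case is its outgoing end, with a one-ended interior edge. The result is legal of weight $3$. Its gluings that avoid this cap count the occurrences of $\rho$ in $\td\tD$, and those that involve the cap count the occurrences of $\rho$ in $\tD\circ\tD$. The two numbers add up to $2$, which is the structure equation.

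\subsection{The view from Morse theory}

The following is motivation only. An edge $c$ with one incoming end and no outgoing end plays the part of a Morse cochain, obtained by counting half-trajectories. Breaking of half-trajectories gives a relation of the form $\td c=\tD c$, and then formally
$$\td^2c=(\td\tD+\tD\circ\tD)\,c.$$
This is the familiar computation of curvature as the square of a twisted differential. It suggests that the structure equation needs no combinatorics beyond what is used for $\td^2=0$.

\subsection{Morse and Floer theory with boundary}

The three types of critical point and the boundary-obstructed relations come from Kronheimer and Mrowka \cite[Section 2.4]{km}. Versions for families of metrics appear in \cite{kmos} and in \cite{link}, where path algebras are already used. The general statements are Theorems 4.8 and 4.11 and Corollary 4.15 of \cite{bloom}; see also \cite{lin} for their bearing on cobordisms with several ends. We know of no proof in this generality other than the original one.

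That proof treats the two identities separately. For $\td^2=0$, it transports gluing moves from one path to another by a pair of maps defined in three and six cases, and then examines five ways in which two moves can overlap \cite[Lemma 4.19, Proposition 4.22]{bloom}. For the structure equation, it sorts the good tree-like paths of weight $2$ into six forms and finds the gluings of each \cite[Proposition 3.16, Corollary 3.17]{bloom}. Balanced bigraphs require a further reduction. Proposition \ref{prop:two} and the cap replace all of these steps.

From Bloom we keep the definitions and the idea of computing $\td$ by counting gluings. The preparatory Lemmas \ref{lem:paths}, \ref{lem:sites} and \ref{lem:stars} are also his \cite[Section 2.1, Proposition 3.10, Corollary 3.11]{bloom}, and we prove each in a few lines. Deducing that a differential squares to zero from a count equal to two is standard, as in the diamond property of face posets \cite{bjorner, chandler}. What we contribute is the direct count in weight $3$ and the reduction of the structure equation to it.

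\section{Higraphs}
\label{sec:higraphs}

\begin{definition}
A \emph{higraph} $\ch=(\cv,\ce)$ has a finite set $\cv$ of vertices and a set $\ce$ of edges. An edge $\ve$ is a pair $(s(\ve),t(\ve))$ of subsets of $\cv$, its \emph{source} and \emph{target}. Two axioms are imposed on all $\ve,\ve'\in\ce$.

\smallskip
\noindent\textsc{Transitive:} Whenever $K\in t(\ve)\cap s(\ve')$, it is the only such vertex, both unions in
$$\bigl(s(\ve)\cup(s(\ve')-\{K\}),\ (t(\ve)-\{K\})\cup t(\ve')\bigr)$$
are disjoint, and this pair is an edge.

\smallskip
\noindent\textsc{Acyclic:} The target of each of $\ve,\ve'$ meets the source of the other only when both are the same loop $(\{K\},\{K\})$.
\end{definition}

We will not need acyclicity, and finiteness serves only to keep sums finite (see Remark \ref{rem:infinite}). We picture an edge as having an \emph{incoming end} at each vertex of its source and an \emph{outgoing end} at each vertex of its target.

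\begin{definition}
\label{def:path}
A \emph{path} is a finite, non-empty directed tree with an edge placed at each \emph{node}. Each arrow of the tree, called a \emph{break}, joins an outgoing end of one node to an incoming end of another at the same vertex. No end belongs to two breaks, and the ends that belong to none are \emph{free}. Isomorphic paths are identified.

A \emph{subpath} is a non-empty subtree. It is a path in its own right, in which the ends attaching it to the other nodes become free. When counting subpaths, we distinguish them by position even if they are isomorphic.
\end{definition}

By transitivity, the vertex at a break is determined by the two edges that it joins.

\begin{lemma}
\label{lem:paths}
Let $\rho$ be a path in $\ch$.
\begin{enumerate}
\item[(i)] Its free incoming ends lie at distinct vertices, as do its free outgoing ends. The resulting sets $s(\rho)$ and $t(\rho)$ form an edge of $\ch$.
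\item[(ii)] Its only automorphism is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear for one node. Otherwise cut $\rho$ at a break, apply induction to the two pieces, and apply transitivity to the two resulting edges.

An automorphism preserves the center of the tree, which is a node or a break. Since breaks are directed, it fixes a node. The breaks at a node differ in direction or in vertex, so the neighbors of a fixed node are fixed. This gives (ii).
\end{proof}

\section{Abstract paths}
\label{sec:abstract}

The count takes place among trees whose ends carry a type but no vertex. This leaves us free, later on, to attach a cap that does not belong to the bigraph.

\begin{definition}
An \emph{abstract edge} has finitely many ends, each incoming or outgoing and each of \emph{type} $o$, $u$ or $s$. An end is \emph{obstructed} if it is incoming of type $s$ or outgoing of type $u$. The edge itself is labeled in one of two ways.
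\begin{itemize}
\item An \emph{interior} edge has no obstructed end. Its \emph{weight} is $1$.
\item A \emph{boundary} edge has no end of type $o$. Its \emph{weight} is $2$ minus the number of its obstructed ends.
\end{itemize}
An \emph{abstract path} $\tau$ is assembled from abstract edges as in Definition \ref{def:path}, with the two ends of each break having the same type. Its weight $w(\tau)$ is the total weight of its nodes. It is \emph{legal} if no free end is obstructed, and \emph{boundary} if every node is boundary.
\end{definition}

Since a break has one incoming and one outgoing end, the definition gives the following rule.
\begin{equation}
\tag{$*$}\label{rule}
\parbox{0.84\textwidth}{\emph{A break of type $o$ joins two interior nodes. Any other break has exactly one obstructed end, and that end lies on a boundary node.}}
\end{equation}

\subsection{Sites and stars}

\begin{definition}
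A \emph{site} of an abstract path is a break of type $o$ or a boundary node. The \emph{star} of a break of type $o$ is the subpath formed by its two nodes. The \emph{star} of a boundary node is the subpath formed by that node and all of its interior neighbors.
\end{definition}

Each site is the only site of its star. In particular, different sites have different stars.

\begin{lemma}
\label{lem:sites}
A legal abstract path of weight $w$ has $w-1$ sites.
\end{lemma}

\begin{proof}
Suppose there are $n$ nodes, of which $b$ are boundary, and $m$ breaks of type $o$. No free end is obstructed, so by \eqref{rule} the obstructed ends correspond to the other $n-1-m$ breaks. Hence
\[ w=(n-b)+2b-(n-1-m)=1+b+m. \qedhere \]
\end{proof}

\begin{lemma}
\label{lem:stars}
In any abstract path, the legal subpaths of weight $2$ are exactly the legal stars.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sites}, a legal subpath $C$ has weight $2$ if and only if it has a single site $x$. We must show that such a $C$ is the star of $x$. By \eqref{rule}, every break of $C$ either is $x$ or has an end on $x$. This settles the case where $x$ is a break. If $x$ is a node, it shows that $C$ lies in the star of $x$. Each interior neighbor of $x$ is attached to an obstructed end of $x$, so the legal subpath $C$ cannot omit any of them.
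\end{proof}

\subsection{Gluing moves}

\begin{definition}
A subpath $C$ of an abstract path $\tau$ is \emph{gluable} if either
\begin{enumerate}
\item[I.] $C$ is legal of weight $2$, or
\item[II.] $C$ consists of two adjacent boundary nodes.
\end{enumerate}
To \emph{glue} $C$ is to replace it by one node whose ends are the free ends of $C$. The new node is interior in case I and boundary in case II. We write $\tau/C$ for the result.
\end{definition}

By Lemma \ref{lem:stars}, the two cases are exclusive, and case I consists of Bloom's Move Ia (the star of a break) and Move Ib (the legal star of a node).\footnote{We take Move Ib as it is described in the caption of \cite[Figure 7]{bloom} and used in the proofs there. The numerical condition in \cite[Definition 3.5]{bloom} says the same thing when only arrows to or from interior nodes are counted.} Gluing lowers weight by $1$. This is clear in case I, and in case II we lose one boundary node and one obstructed end.

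\begin{proposition}[Two ways to glue]
\label{prop:two}
A legal abstract path of weight $3$ has exactly two gluable subpaths.
\end{proposition}

\begin{proof}
The path has two sites by Lemma \ref{lem:sites}, and its gluable subpaths of kind I are its legal stars by Lemma \ref{lem:stars}. Since no free end of the path is obstructed, the star of $x$ is illegal precisely when $x$ is a boundary node with an obstructed end joined to another boundary node.

If the two sites are not adjacent boundary nodes, then both stars are legal and there is no subpath of kind II. If they are, then the break between them has exactly one obstructed end. So exactly one star is legal, and there is one subpath of kind II.
\end{proof}

\section{Bigraphs}
\label{sec:bigraphs}

\begin{definition}
The \emph{bigraph} $\tch$ of a higraph $\ch$ has vertex set $\cv\times\{o,u,s\}$. An edge of $\tch$ is an edge of $\ch$ together with a type for each end and a label, interior or boundary, which make it an abstract edge. An end of type $y$ over $K\in\cv$ lies at the vertex $(K,y)$.
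\end{definition}

\subsection{Paths}

Paths in $\tch$ are given by Definition \ref{def:path}. Forgetting vertices leaves an abstract path, so the language of Section \ref{sec:abstract} applies. Forgetting types and labels leaves a path in $\ch$, so Lemma \ref{lem:paths} applies. Thus a path $\rho$ in $\tch$ has no non-trivial automorphism, and its free ends form a source $s(\rho)$ and a target $t(\rho)$ lying bijectively over those of an edge of $\ch$. Applied to a gluable subpath $C$, this shows that $\rho/C$ is again a path in $\tch$. It has the same source and target as $\rho$.

By transitivity, $t(\rho_1)\cap s(\rho_2)$ contains at most one vertex. If it contains one, the \emph{concatenation} $\rho_1\rho_2$ is formed by joining the two free ends there. Otherwise we set $\rho_1\rho_2=0$. Because there are no automorphisms, the ordered pairs $(\rho_1,\rho_2)$ with $\rho_1\rho_2=\rho$ correspond bijectively to the breaks of $\rho$.

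\subsection{Path DGA}

\begin{definition}
The \emph{path DGA} $\tca$ is the $\mathbb{F}$-vector space on the paths in $\tch$, graded by weight. Its product, also written $\circ$, extends concatenation bilinearly and need not be associative.

For an edge $\ve$, let $\td\ve$ be the sum of the following paths with the same source and target as $\ve$: all those of weight $2$ if $\ve$ is interior, and all boundary paths with two nodes if $\ve$ is boundary. For a path $\rho$, let $\td\rho$ be the sum of all ways to choose a node, carrying an edge $\ve$, and substitute for it a term of $\td\ve$. Finally, let
$$\tp\rho=\sum_{C\subset\rho\text{ gluable}}\rho/C,$$
and let $\langle\,\cdot\,,\cdot\,\rangle$ be the bilinear form for which the paths are orthonormal.
\end{definition}

The sum $\td\ve$ is finite by Lemma \ref{lem:stars}, since stars in $\tch$ have bounded size. Substitution preserves source and target, so $\td$ satisfies the Leibniz rule.

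\begin{theorem}[{\cite[Theorem 4.8]{bloom}}]
\label{thm:square}
For every bigraph, $\langle\tp a,b\rangle=\langle a,\td b\rangle$ for all $a,b\in\tca$, and $\td^2=\tp^2=0$.
\end{theorem}

\begin{proof}
A path with the source and target of an interior edge is legal. So for every edge $\ve$, the terms of $\td\ve$ are exactly the gluable paths that glue to $\ve$. Substitution and gluing are therefore inverse operations. As paths have no automorphisms, we obtain
\begin{equation}
\label{eq:adjoint}
\langle\rho,\td\rho'\rangle=\#\{C\subset\rho\text{ gluable}:\rho/C=\rho'\}=\langle\tp\rho,\rho'\rangle
\end{equation}
in $\mathbb{F}$. This proves adjointness, and it remains only to show that $\td^2=0$.

In characteristic $2$ the square of a derivation is a derivation. Edges generate $\tca$, so it is enough to treat an edge $\ve$. By \eqref{eq:adjoint}, the coefficient of $\rho$ in $\td^2\ve$ counts the gluable $C\subset\rho$ for which $\rho/C$ is a term of $\td\ve$. We may assume that $\rho$ has the source and target of $\ve$.

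If $\ve$ is interior, only legal paths $\rho$ of weight $3$ can occur. Every gluable $C$ then qualifies, and there are two by Proposition \ref{prop:two}. If $\ve$ is boundary, only boundary paths $\rho$ with three nodes can occur, and the $C$ that qualify are the two pairs of adjacent nodes. In both cases the coefficient vanishes.
\end{proof}

\begin{remark}
The number of sequences of $k$ gluings from $\rho$ to $\rho'$ is congruent to $\langle\tp^k\rho,\rho'\rangle$ modulo $2$. It is thus even for $k\geq2$, which recovers \cite[Lemma 4.5 and Proposition 4.22(iii)]{bloom}.
\end{remark}

\subsection{Tree-like and balanced bigraphs}

\begin{definition}
Fix a map $\psi:\cv\to\{1,2\}$. An end over $K\in\cv$ is a \emph{root} if it is outgoing with $\psi(K)=1$, or incoming with $\psi(K)=2$. The higraph $\ch$ is \emph{balanced} by $\psi$ if each edge has exactly one root.

The \emph{good} vertices of $\tch$ are $(K,o)$ and $(K,u)$ when $\psi(K)=1$, and $(K,o)$ and $(K,s)$ when $\psi(K)=2$. An end is \emph{good} if it lies at a good vertex, and a path is \emph{good} if all of its free ends are. Let $\tD$ be the sum of the good paths of weight $1$.
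\end{definition}

A higraph balanced by $\psi\equiv1$ is called \emph{tree-like}: each edge has one outgoing end. A higraph balanced by $\psi\equiv2$ is called \emph{rake-like}. For any $\psi$, the definitions give a second rule.
\begin{equation}
\tag{$**$}\label{goodrule}
\parbox{0.84\textwidth}{\emph{An end that is not a root is good if and only if it is not obstructed.}}
\end{equation}

Suppose that $\ch$ is balanced. By Lemma \ref{lem:paths}(i), every path $\sigma$ in $\tch$ has exactly one free root. If that root is good, we form an abstract path $\sigma^+$ by joining it to a new interior node with a single end, the \emph{cap}. The new end is opposite to a good root, so it is unobstructed by \eqref{goodrule}, as an end of an interior node must be. The free ends of $\sigma^+$ are the free ends of $\sigma$ other than the root. Using \eqref{goodrule} again, we find that
\begin{equation}
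\label{eq:cap}
w(\sigma^+)=w(\sigma)+1,\qquad\text{and}\qquad\sigma^+\text{ is legal}\iff\sigma\text{ is good}.
\end{equation}

It follows that \emph{every good path $\sigma$ has weight at least $1$}. Indeed, $\sigma^+$ has a break, hence a site by \eqref{rule}, hence weight at least $2$ by Lemma \ref{lem:sites}. Also, if $\sigma$ is good of weight $1$ then $\sigma^+$ is a star, so the sum $\tD$ is finite.

\begin{theorem}[{\cite[Theorem 4.11 and Corollary 4.15]{bloom}}]
\label{thm:structure}
If $\ch$ is balanced by $\psi$, and in particular if $\ch$ is tree-like or rake-like, then
$$\td\tD=\tD\circ\tD.$$
\end{theorem}

\begin{proof}
Both sides are sums of good paths of weight $2$. Let $\rho$ be any such path. By \eqref{eq:cap} and Proposition \ref{prop:two}, $\rho^+$ has exactly two gluable subpaths.

Those that avoid the cap are the gluable subpaths $C$ of $\rho$. For each of them $\rho/C$ is good of weight $1$. So by \eqref{eq:adjoint}, their number is $\langle\rho,\td\tD\rangle$ modulo $2$.

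Those that contain the cap are of kind I, and are not the cap alone, which has weight $1$. By \eqref{eq:cap}, they are the $\sigma^+$ for which $\sigma$ is a good subpath of weight $1$ containing the free root of $\rho$. Given such a $\sigma$, consider the components left when its nodes are deleted from $\rho$. Each is good, since each of its free ends is either free in $\rho$ or joined to a free end of $\sigma$. Their weights are thus positive and have sum $1$, so there is exactly one component. Hence a single break cuts $\rho$ into $\sigma$ and another good path of weight $1$. Conversely, if a break cuts $\rho$ into two good paths of weight $1$, then the piece containing the free root of $\rho$ is such a $\sigma$. So the gluable subpaths containing the cap correspond to the factorizations of $\rho$ into two terms of $\tD$, and their number is $\langle\rho,\tD\circ\tD\rangle$ modulo $2$.

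Adding the two counts gives $\langle\rho,\td\tD\rangle+\langle\rho,\tD\circ\tD\rangle=2=0$.
\end{proof}

\begin{remark}
\label{rem:infinite}
If $\cv$ is infinite, with each edge still having finitely many ends, then $\td\ve$ and $\tD$ may be infinite formal sums. A path has finitely many subpaths and breaks, so $\td$ and the product extend to such sums, while $\tp$ is defined on finite sums. The proofs above apply coefficient by coefficient.
\end{remark}

\section*{Appendix: The single loop}

Morse homology with boundary corresponds to the higraph with one vertex and one loop. Take $\psi\equiv1$. Write $[xy]$ for the interior edge and $(xy)$ for the boundary edge from type $x$ to type $y$, and read paths from left to right. Then
$$\tD=[oo]+[uo]+(uu)+[os](su)+[us](su)$$
lists the terms of Kronheimer and Mrowka's differential on the relative Morse complex. The table shows four good paths of weight $2$, each followed by its cap $c$, with their two gluable subpaths. The last two columns give the multiplicities of the uncapped path before reduction modulo $2$.
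\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ll|c|c}
\rho^+ & \multicolumn{2}{c|}{\text{gluable subpaths}} & \td\tD & \tD\circ\tD\\ \hline
{[oo][oo]\,c} & [oo][oo] & [oo]\,c & 1 & 1\\
{[os](su)[uo]\,c} & [os](su)[uo] & [uo]\,c & 1 & 1\\
{[os](su)(uu)\,c} & (su)(uu) & (uu)\,c & 1 & 1\\
{[os](ss)(su)\,c} & (ss)(su) & [os](ss) & 2 & 0
\end{array}
\]
In the last row the star containing the cap is illegal, so both gluings take place inside $\rho$. Such paths are the terms that cancel in pairs in $\td\tD$.

\end{document}
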